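\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ol}{\overline}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\begin{document}

\begin{center}
{\bf SIMPLE LIE COLOR ALGEBRAS OF WEYL TYPE\\
FOR ARBITRARY SETS OF DERIVATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.}
Let $A$ be a unital color-commutative algebra over any field, $D$ any set of
homogeneous color derivations of $A$, and $A[D]$ the algebra of operators that
they generate. Put $W=[A[D],A[D]]$. We determine exactly when the Lie color
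algebra $W/(W\cap Z(A[D]))$ is simple, and exactly when $W=A[D]$. If $A$ is
graded $D$-simple, then either $W=A[D]$, or $A[D]$ is a matrix algebra and $W$
is the kernel of the color trace. This removes the commutativity of $D$ and the
restriction on the characteristic from a theorem of Su, Zhao and Zhu. If
moreover the grading is trivial, every element of $W$ is a sum of two brackets.
The number two is optimal, and for superalgebras there is no bound at all.
Freeness of $A[D]$ over $A$ extends to nilpotent $D$ but fails for
metabelian~$D$.}

\section{Introduction}

In a Lie color algebra the signs of a Lie superalgebra are replaced by the
values of a bicharacter. Fix a field $F$, an abelian group $\G$, and a
bimultiplicative map $\e:\G\times\G\to F^*$ with
$\e(\lambda,\mu)\e(\mu,\lambda)=1$. For homogeneous elements $x,y$ of
$\G$-graded spaces, $\e(x,y)$ denotes the value of $\e$ on their degrees. A
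\emph{Lie color algebra} is a $\G$-graded algebra whose product satisfies
\[
[x,y]=-\e(x,y)[y,x],\qquad [x,[y,z]]=[[x,y],z]+\e(x,y)[y,[x,z]]
\]
on homogeneous elements. It is \emph{simple} if it is not abelian and has no
nonzero proper graded ideal. A graded associative algebra $R$ is a Lie color
algebra under
\begin{equation}
[x,y]=xy-\e(x,y)yx ,
\end{equation}
and we write $Z(R)$ for the center of this Lie color algebra.

Throughout, $A$ is a graded associative algebra with identity which is
\emph{color-commutative}, that is, $[A,A]=0$. Also $D$ is a set of homogeneous
\emph{color derivations} of $A$, that is, homogeneous linear maps with
$\p(ab)=\p(a)b+\e(\p,a)a\p(b)$. A \emph{$D$-ideal} is a graded ideal stable
under $D$, and $A\ne0$ is \emph{graded $D$-simple} if $0$ and $A$ are its only
$D$-ideals. The \emph{constants} form the subalgebra
$F_1=\{a\in A\mid D(a)=0\}$. Let $A[D]\subset\End(A)$ be the algebra generated
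by $D$ and the left multiplications, and set
\begin{equation}
R=A[D],\qquad W=[R,R],\qquad \ol{A[D]}=W/(W\cap Z(R)).
\end{equation}

Passman [P] determined when the Lie color algebras $A\otimes D$ of Witt type
are simple. Algebras of Weyl type with $\G=0$ and commuting $D$ were studied by
Su and Zhao [SZ] and by Zhao [Z], in every characteristic. The closest earlier
result is that of Su, Zhao and Zhu [SZZ, Theorems 3.2 and 3.9]. They assume that
$\operatorname{char}F\ne2$, that $D$ is color-commutative and that $A$ is graded
$D$-simple. They show that $R$ is a free $A$-module, compute $W$ in a basis of
monomials, and deduce that $\ol{A[D]}$ is simple apart from one case.

We drop all three assumptions and also bound the number of brackets. The
results are as follows.

\begin{itemize}
\item[(a)] $W=R$ if and only if every graded $D$-simple quotient of $A$ is
infinite-dimensional over its constants. If $A$ is graded $D$-simple and
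finite-dimensional over $F_1$, then $R=\End_{F_1}(A)$ and $W$ is the kernel of
the color trace (Theorem \ref{derived}).
\item[(b)] For graded $D$-simple $A$, the algebra $\ol{A[D]}$ is simple if and
only if $\dim_{F_1}A>2$. Up to an explicitly described direct factor of $A$
that contributes nothing, no other pair $(A,D)$ gives a simple algebra
(Theorems \ref{simple} and \ref{criterion}).
\item[(c)] If $\G=0$ and $A$ is $D$-simple, every element of $W$ is a sum of two
brackets. In characteristic $0$, for every nonconstant $x\in A$ there is
$Q\in R$ with $R=[x,R]+[Q,R]$ (Theorem \ref{two}). One bracket need not suffice,
even for a single derivation, and for superalgebras no finite number suffices
(Examples \ref{elliptic} and \ref{super}).
\item[(d)] For graded $D$-simple $A$, the left $A$-module $R$ is free if $D$
generates a nilpotent Lie color algebra. For metabelian $D$ it need not even be
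flat (Theorem \ref{free} and Example \ref{nonflat}).
\end{itemize}

By (d), the basis used in [SZZ] does not exist in general, and we work with the
order filtration instead. The sufficiency in (b) can also be obtained from
Herstein's theorem [H] when $\G=0$, and from its graded version, quoted in
[SZZ, Lemma 3.8], when $\operatorname{char}F\neq2$. Our proof is direct and
covers all cases. To our knowledge (c) is new even for commuting derivations and
for differential operators on smooth affine varieties. Related bounds are known
for matrices [M] and for vector fields [DKR, AR].

\section{Associative algebras of Weyl type}

For homogeneous $\p\in D$, $a\in A$ and $x,y,z\in R$ we have $[\p,a]=\p(a)$ and
\begin{align}
[x,yz]&=[x,y]z+\e(x,y)y[x,z],\label{leib}\\
[xy,z]&=[x,yz]+\e(x,yz)[y,zx].\label{cyc}
\end{align}
Put $R^{(-1)}=0$ and $R^{(n)}=\{r\in R\mid [A,r]\subset R^{(n-1)}\}$. This is
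the graded space of operators of \emph{order} at most $n$. By \eqref{leib},
$R^{(m)}R^{(n)}\subset R^{(m+n)}$, so every element of $R$ has finite order.

\begin{lemma}\label{assoc}
We have $R^{(0)}=A$ and $Z(R)=F_1$. The space $AD(A)$ is a $D$-ideal contained
in $W$. The algebra $R$ is graded simple if and only if $A$ is graded
$D$-simple.
\end{lemma}

\begin{proof}
A homogeneous $r\in R^{(0)}$ satisfies $r(a)=\e(r,a)a\,r(1)=r(1)a$. This gives
the first two equalities. The ideal $AD(A)$ contains $D(A)$, so it is
$D$-stable, and $a\p(b)=[a\p,b]\in W$.

A nonzero element of least order in a graded ideal $I$ of $R$ lies in
$R^{(0)}$, and $I\cap A$ is a $D$-ideal. So $R$ is graded simple if $A$ is graded
$D$-simple. Conversely, if $N$ is a $D$-ideal, then $NR=RN$ is a graded ideal of
$R$, and evaluation at $1$ gives $NR\cap A=N$.
\end{proof}

Suppose that $A$ is graded $D$-simple. A nonzero homogeneous constant generates
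a $D$-ideal, so it is invertible. Hence $F_1$ is a graded field, and graded
$F_1$-modules have homogeneous bases. We regard $A$ as a right $F_1$-module. It
is a graded simple left $R$-module, and its graded commutant consists of the
right multiplications by $F_1$. The graded density theorem [EK, \S2.1] therefore
says: \emph{any finitely many $F_1$-independent homogeneous elements of $A$ can
be sent to arbitrarily prescribed elements of $A$ by an operator in $R$.}

\begin{lemma}\label{bounded}
Let $A$ be graded $D$-simple. If $R=R^{(n)}$ for some $n$, then
$\dim_{F_1}A<\infty$.
\end{lemma}

\begin{proof}
Take $n$ minimal. There are homogeneous $a_1,\dots,a_n\in A$ such that
$\Phi=\ad a_1\cdots\ad a_n$ is a nonzero map $R\to A$. By \eqref{leib},
$\Phi(rb)=\Phi(r)b$ for $b\in A$. Let $V$ be the $F_1$-span of the $2^n$
products of subfamilies of $a_1,\dots,a_n$, and let $I=\{r\in R\mid r(V)=0\}$.
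For $r\in I$, expanding the brackets gives $\Phi(r)(1)=0$, so $\Phi(r)=0$. Thus
$IA\subset\ker\Phi$ is a proper graded left ideal containing $I$.

The module $R/I$ embeds in a finite direct sum of shifts of the graded simple
module $A$. So its quotient $R/IA$ maps onto a shift of $A$, and the image of
$1$ is a nonzero homogeneous $v\in A$ with $I(Av)=0$. By density,
$vA=Av\subset V$. The homogeneous operators of finite rank over $F_1$ span a
graded ideal of $R$. It contains $v$, and therefore it contains $1$.
\end{proof}

We next see how far [SZZ, Theorem 3.2] extends. This is not needed in later
sections.

\begin{theorem}\label{free}
If $A$ is graded $D$-simple and $D$ generates a nilpotent Lie color algebra,
then $R$ is a free left $A$-module with a homogeneous basis.
\end{theorem}

\begin{proof}
Let $U$ be the unital $F$-algebra generated by $D$, so that $R=AU$. By
nilpotency and \eqref{leib}, $U$ is the union of the graded spaces
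$U_k=\{u\in U\mid(\ad D)^ku=0\}$. Build a well-ordered homogeneous basis of $U$
by successively extending bases of $U_1\subset U_2\subset\cdots$. For a basis
element $u$, let $R_u$ be the left $A$-span of the earlier ones. Then
$[D,u]\subset R_u$ and $[D,R_u]\subset R_u$. Hence $\{a\in A\mid au\in R_u\}$ is
a $D$-ideal, so it is $0$ or $A$. The $u$ for which it is $0$ are
$A$-independent, and they span $R$ by transfinite induction.
\end{proof}

\begin{example}\label{nonflat}
Let $F=\mathbb Q$ and $\G=0$. Take one indeterminate $y_\mu$ for each monomial
$\mu$ in $s,t$, let $E$ be the field they generate, and put $A=E[s,t]$. Let
$\mathcal A=\mathbb Q[s,t][\p_s,\p_t]$ be the Weyl algebra. For
$P\in\mathcal A$, let $\eta_P$ be the derivation of $A$ with
$\eta_P(s)=\eta_P(t)=0$ and $\eta_P(y_\mu)=P(\mu)$. The $\eta_P$ commute, and
$[\p_s,\eta_P]=\eta_{\p_sP}$, $[\p_t,\eta_P]=\eta_{\p_tP}$. So
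\[
D=\mathbb Q\p_s+\mathbb Q\p_t+\{\eta_P\mid P\in\mathcal As+\mathcal At\}
\]
is a metabelian Lie algebra, and $A$ is $D$-simple.

Suppose that $R$ is a flat left $A$-module. Since $t\eta_s=s\eta_t$, exactness
of the Koszul complex of $s,t$ gives $\eta_s\in sR$, whence $\eta_1\in R$. Now
$R$ is spanned by the operators
$r=a\eta_{P_1}\cdots\eta_{P_k}\p_s^i\p_t^j$ with all
$P_\nu\in\mathcal As+\mathcal At$. The element $r(y_\mu)-y_\mu r(1)$ equals
$aP_1(\mu)$ if $k=1$ and $i=j=0$, and is zero otherwise. For $r=\eta_1$ it
equals $\mu$. So $1$ lies in the left ideal generated by $s,t$ in the Weyl
algebra over $E$, which is false. Thus $R$ is not flat.
\end{example}

\section{Lie color algebras of Weyl type}

We first determine $W$, and then decide when $\ol{A[D]}$ is simple. The starting
point is an integration by parts.

\begin{lemma}\label{parts}
If $a_1,\dots,a_n\in A$ are homogeneous, $r\in R^{(n-1)}$ and $s\in R$, then
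\[
r\cdot(\ad a_1\cdots\ad a_n)(s)\in[a_1,R]+\dots+[a_n,R].
\]
\end{lemma}

\begin{proof}
For homogeneous $r$, \eqref{leib} shows that $r[a_i,s']$ is congruent modulo
$[a_i,R]$ to a scalar multiple of $[a_i,r]s'$. After $n$ such steps $r$ has been
annihilated.
\end{proof}

Let $L$ be the span of all homogeneous color derivations of $A$ that lie in $R$.
It is a left $A$-module, contains $D$, and is closed under brackets. For
homogeneous $\xi_i\in L$ and $x_i\in A$, \eqref{leib} gives
\begin{equation}\label{perm}
(\ad x_1\cdots\ad x_n)(\xi_1\cdots\xi_n)
=\sum_{\sigma\in S_n}c_\sigma\,\xi_1(x_{\sigma(1)})\cdots\xi_n(x_{\sigma(n)})
\quad\text{with }c_\sigma\in F^*.
\end{equation}
Given a maximal graded ideal $\fm$ of $A$, we call $(\xi_i,x_i)_{i\le n}$ a
\emph{dual system of size $n$} if $\xi_i(x_j)\equiv\delta_{ij}\pmod\fm$. In that
case $\xi_i$ and $x_i$ have opposite degrees.

\begin{lemma}\label{dual}
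Let $M$ be a maximal $D$-ideal such that $A/M$ is infinite-dimensional over its
constants, and let $\fm\supset M$ be a maximal graded ideal. Then there are dual
systems of every size, or else $\operatorname{char}F=0$ and there is a dual
system $(\xi,x)$ of size one with $\e(x,x)=1$.
\end{lemma}

\begin{proof}
Suppose that both alternatives fail, and take a dual system of the largest size
$n\ge0$. Let $H=\{r\in R\mid r(A)\subset\fm\}$. It is a graded right ideal with
$[A,H]\subset H$.

For homogeneous $\xi\in L$ put $\xi'=\xi-\sum_i\xi(x_i)\xi_i$, so that
$\xi'(x_j)\in\fm$ for all $j$. If $\xi'(y)\notin\fm$ for a homogeneous $y$, some
homogeneous $\eta\in A\xi'$ has $\eta(y)\equiv1$. The pairs
$(\xi_i-\xi_i(y)\eta,\,x_i)$ and $(\eta,y)$ then form a larger dual system.
Hence
\begin{equation}\label{split}
L=A\xi_1+\dots+A\xi_n+(L\cap H).
\end{equation}

If $\e(\xi_i,\xi_i)\ne1$, put $q_i=2$. Otherwise $\operatorname{char}F=p>0$, and
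we put $q_i=p$. In both cases the Leibniz rule gives $\xi_i^{q_i}\in L$. Set
$N=\sum(q_i-1)$ and $T_k=A+L+\dots+L^k$. Modulo $T_{k-1}$, and up to scalars, we
may permute the factors in a product of $k$ homogeneous elements of $L$, and
move coefficients from $A$ to the left. A product beginning with a factor in
$L\cap H$ lies in $H$, and an ordered monomial of degree $k>N$ in the $\xi_i$
lies in $T_{k-1}$. So \eqref{split} gives $T_k\subset H+T_{k-1}$ for $k>N$, and
therefore $R=H+R^{(N)}$.

It follows that $C=(\ad A)^{N+1}R$ lies in $H$. Since $AC\subset C$ and
$[D,C]\subset C$, the space $C(A)$ is a $D$-ideal. It is contained in $\fm$,
hence in $M$. So the image $(A/M)[D]$ of $R$ in $\End(A/M)$ consists of
operators of order at most $N$. This contradicts Lemma \ref{bounded}.
\end{proof}

\begin{theorem}\label{derived}
Let $F$, $A$ and $D$ be arbitrary.

i) Suppose that $A$ is graded $D$-simple with a finite homogeneous $F_1$-basis
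$e_1,\dots,e_n$, and let $E_{ij}$ be the corresponding matrix units. Then
$R=\End_{F_1}(A)$ and
\[
W=\Big\{\sum_{i,j}c_{ij}E_{ij}\ \Big|\ c_{ij}\in F_1,\
\sum_i\e(e_i,e_i)c_{ii}=0\Big\}.
\]

ii) The following are equivalent: {\rm(1)} $[A,R]=R$; {\rm(2)} $W=R$;
{\rm(3)} for every maximal $D$-ideal $M$, the algebra $A/M$ is
infinite-dimensional over its constants.

In particular, $W=[A,R]=R$ if $A$ is graded $D$-simple and
$\dim_{F_1}A=\infty$.
\end{theorem}

\begin{proof}
i) Density gives $R=\End_{F_1}(A)$. As $F_1=Z(R)$, the space $W$ is spanned over
$F_1$ by the brackets of matrix units, hence by the elements $E_{ij}$ and
\[
[E_{ij},E_{ji}]=E_{ii}-\e(e_i,e_i)\e(e_j,e_j)E_{jj}\qquad(i\neq j).
\]

ii) Clearly (1) implies (2). Since $R$ maps onto $(A/M)[D]$, part i) shows that
(2) implies (3). Assume (3), and consider the $D$-ideal $J_n=A\cap(\ad A)^nR$.
Suppose it is proper, and choose $J_n\subset M\subset\fm$ as in Lemma
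\ref{dual}. In the first alternative of that lemma, \eqref{perm} is an element
of $J_n$ outside $\fm$. In the second, so is
$(\ad x)^n(\xi^n)=(-1)^nn!\,\xi(x)^n$. Therefore $1\in(\ad A)^nR$ for all $n$.
Lemma \ref{parts} now gives $R^{(n-1)}\subset[A,R]$ for all $n$.
\end{proof}

\begin{theorem}\label{simple}
Let $A$ be graded $D$-simple. Then $\ol{A[D]}$ is simple if and only if
$\dim_{F_1}A>2$. In that case $\ol{A[D]}=W/F_1$, and every graded subspace
$U\subset R$ with $[W,U]\subset U$ lies in $F_1$ or contains $W$.
\end{theorem}

\begin{proof}
Put $n=\dim_{F_1}A$. If $n=1$ then $W=0$. If $n>1$ then $A=AD(A)\subset W$. For
$n=2$, the relation $1\in W$ and Theorem \ref{derived} i) give
$[E_{12},E_{21}]=1$ and $W=F_1+F_1E_{12}+F_1E_{21}$, so $W/F_1$ is abelian. For
$n>2$, Theorem \ref{derived} shows that $W/F_1$ is not abelian. It remains to
prove that $U\not\subset F_1$ implies $U\supset W$.

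\emph{Case 1: $n=\infty$.} Here $W=R$. Choose a homogeneous
$u\in U\setminus F_1$ of least order. If $u\notin A$, then $\xi=\ad u|_A$ is a
nonzero color derivation with values in $F_1$. Take a homogeneous $x$ with
$\xi(x)\ne0$. The identity $\xi(x)a=\xi(xa)-\e(\xi,x)x\xi(a)$ gives
$A=F_1+xF_1$, which is absurd. So $u\in A$, and $U$ contains the nonzero graded
ideal $[AD,u]=AD(u)$ of $A$. Since $U\cap A$ is $D$-stable, the largest graded
ideal of $A$ inside it is $D$-stable too. Hence $A\subset U$, and
$U\supset[A,R]=R$.

\emph{Case 2: $3\le n<\infty$.} Let $u=\sum c_{ij}E_{ij}\in U\setminus F_1$ be
homogeneous. If $c_{ji}\ne0$ with $i\ne j$, choose $k\ne i,j$. Then
\[
[E_{ik},[E_{kj},[E_{ij},u]]]\in F^*c_{ji}E_{ij}.
\]
If $u$ is diagonal, some $[E_{ij},u]$ with $i\ne j$ is a nonzero element of
$F_1E_{ij}$. In either case $cE_{ij}\in U$ for some $i\ne j$ and some invertible
homogeneous $c\in F_1$. Bracketing with $F_1E_{li}$ and $F_1E_{jl}$ gives
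$F_1E_{lj}+F_1E_{il}\subset U$ for $l\ne i,j$. Since $n\geq3$, repeating this
reaches every off-diagonal position. Hence $U\supset W$.
\end{proof}

Finally we remove the assumption that $A$ is graded $D$-simple. Step 3 below is
a graded variant of Posner's theorem [Po] that a commutative differentiably
simple ring has an identity.

\begin{theorem}\label{criterion}
Let $F$, $A$ and $D$ be arbitrary. Then $\ol{A[D]}$ is simple if and only if $A$
is a product $A'\times A''$ of graded algebras such that

i) $A'$ is graded $D$-simple, of dimension greater than $2$ over its constants;

ii) the ideal $A''D(A'')$ consists of constants (here $A''=0$ is allowed).

\noindent In that case $\ol{A[D]}\cong\ol{A'[D]}$.
\end{theorem}

\begin{proof}
Derivations kill idempotents of degree $0$. So any decomposition
$A=A'\times A''$ is $D$-stable and gives
$\ol{A[D]}=\ol{A'[D]}\times\ol{A''[D]}$. Put $J=AD(A)$. If $N$ is a $D$-ideal
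and $N'$ is a graded ideal, then
\begin{equation}\label{obs}
N'\subset N+F_1\quad\Longrightarrow\quad N'J\subset N .
\end{equation}
Indeed, for homogeneous $b\in N'$ and $a\in A$, both $\p(b)$ and $\p(ba)$ lie in
$N$, and so does $b\p(a)$.

\emph{Step 1: $\ol{A[D]}=0$ if and only if $J\subset F_1$.} One direction
follows from $J\subset W$. Let $J\subset F_1$. Then $J^2=0$ by \eqref{obs}, so
$JD=0$ and $JR=J$. Also $\p\p'=0$ for all $\p,\p'\in D$. Thus the generators of
$R/JR$ color-commute, and $W\subset JR\subset F_1$. With Theorem \ref{simple},
this proves that i) and ii) are sufficient.

\emph{Step 2: if $\ol{A[D]}$ is simple, then $J$ is not nilpotent, and every
$D$-ideal $N$ satisfies}
\begin{equation}\label{alt}
NJ^2=0\quad\text{or}\quad J^2\subset N.
\end{equation}
By simplicity, $W\cap NR\subset F_1$ or $W\subset NR+F_1$. In the first case
$NJ\subset F_1$. In the second, evaluation at $1$ gives $J\subset N+F_1$. So
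\eqref{alt} follows from \eqref{obs}. For $N=J$ the first case is excluded by
Step 1, because $J\subset W\cap JR$. Thus $W\subset JR+F_1$, and $W$ would be
nilpotent if $J$ were.

\emph{Step 3: if $\ol{A[D]}$ is simple, then $E=J^2$ is generated by an
idempotent of degree $0$.} Taking $N=E^2$ in \eqref{alt} gives $E=E^2\ne0$.
Choose a homogeneous $x\in E$ with $xE\ne0$. By \eqref{alt},
$E=\sum_wAw(x)$, where $w$ runs over the words in $D$. Hence $x$ is a finite sum
of terms $a\,w(x)w'(x)$. The words here use a finite set $D_0\subset D$, and
their lengths satisfy $|w|+|w'|\le c$ for some $c$. Let $N_0$ be the finitely
generated ideal generated by the $w(x)$, for words $w$ in $D_0$ of length at
most $c$. Applying such a word to the expression for $x$ gives terms
$a\,w(x)w'(x)$ with $|w|+|w'|\le2c$. Therefore $N_0=EN_0$.

There is $b\in E$ of degree $0$ with $(1-b)N_0=0$. This is Nakayama's lemma,
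which holds here by induction on the number of homogeneous generators
$m_1,m_2,\dots$ of a graded module $N_0=EN_0$. Namely, if
$(1-b')N_0\subset Am_1$, then $(1-b')N_0\subset Em_1$, so $(1-b')m_1=b''m_1$
with $b''\in E$ of degree $0$, and $(1-b'-b'')(1-b')$ kills $N_0$.

The elements of $A$ killed by a power of $1-b$ form a $D$-ideal. It contains
$x$, hence $E$. In particular $(1-b)^kb=0$ for some $k$. Then $(1-b)^k$ is an
idempotent equal to all higher powers of $1-b$, so it kills $E$. Thus $E$ is
generated by the idempotent $1-(1-b)^k$.

To finish the proof of necessity, write $A=A'\times A''$ with $A'=E$. By
\eqref{alt}, $A'$ is graded $D$-simple. The ideal $A''D(A'')$ has square zero,
so $\ol{A''[D]}$ is not simple, by Step 2 applied to $A''$. Being an ideal of
$\ol{A[D]}$, it is zero. Step 1 now gives ii), and Theorem \ref{simple} gives
i).
\end{proof}

\section{Sums of brackets in algebras of Weyl type}

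In this section $\G=0$, except in Example \ref{super}. By \eqref{cyc}, if $S$ is
the subalgebra generated by $P,Q\in R$, then
\begin{equation}\label{gen}
[S,R]=[P,R]+[Q,R].
\end{equation}

The case of characteristic $0$ rests on two lemmas about one operator. Let
$\operatorname{char}F=0$, let $\p,\p_1,\dots,\p_l\in D$ and
$x,x_1,\dots,x_m\in A$, and suppose that $f=\p(x)$ is not a zero divisor. Put
$n=l+m+2$ and
\begin{equation}\label{Q}
Q=\p^n+\sum_{i=1}^m x_if^{\,i+1}\p^{\,n-i-1}+\sum_{j=1}^l\p_j^{\,j}.
\end{equation}

\begin{lemma}\label{extract}
The $F$-subalgebra $S$ generated by $x$ and $Q$ contains $f^N$ and
$f^Nx_1,\dots,f^Nx_m$ for some $N\geq1$.
\end{lemma}

\begin{proof}
We regard $x$ and $Q$ as operators on $A[f^{-1}]\supset A$. The assertion for
these operators implies the lemma by restriction. Put $\delta=f^{-1}\p$,
$u=\delta(f)/f$ and $g=f^n$. Then $\delta(x)=1$ and
\[
\p^k=f^k\Pi_k,\qquad\text{where }
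\Pi_k=(\delta+(k-1)u)\cdots(\delta+u)\delta .
\]
So $Q=g\Pi_n+\sum_igx_i\Pi_{n-i-1}+\sum_j\p_j^j$. Let $\Delta(r)=[r,x]$. Then
$\Delta(a\delta^k)=ka\delta^{k-1}$ for $a\in A[f^{-1}]$, and hence
\[
\Delta^nQ=n!\,g,\qquad
\Delta^{n-1}Q=n!\,g\Big(\delta+\frac{n-1}2u\Big).
\]
In particular $g\in S$. The union $\tilde S=\bigcup_kg^{-k}S$ is an algebra, by
the identity $sg^{-1}=g^{-1}s+g^{-1}[g,s]g^{-1}$ and induction on the order of
$s$. It contains $\delta+\frac{n-1}2u$, and also the bracket of this element
with $g$, which is $ngu$. So it contains $u$, $\delta$ and all the $\Pi_k$.

Suppose that $x_1,\dots,x_{i-1}\in\tilde S$. Since $n-i-1>l$, we have
\[
\Delta^{n-i-1}\Big(Q-g\Pi_n-\sum_{k<i}gx_k\Pi_{n-k-1}\Big)=(n-i-1)!\,gx_i .
\]
So $x_i\in\tilde S$. By induction all $x_i$ lie in $\tilde S$, which proves the
lemma.
\end{proof}

The next lemma is in the spirit of Stafford's two-generator theorem for
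one-sided ideals of Weyl algebras [S]. No Noetherian hypothesis is available
here, so we use a weighted filtration.

\begin{lemma}\label{left}
Let $I$ be a left ideal of $R$ with $IQ\subset I$. Every prime ideal $\fp$ of
$A$ which is minimal over $I\cap A$ is stable under $\p_1,\dots,\p_l$ and $\p$.
\end{lemma}

\begin{proof}
Write $\p_{l+1}=\p$ and suppose that the assertion fails. Let $j$ be the largest
index with $\p_j(\fp)\not\subset\fp$, and choose $t\in\fp$ with
$\p_j(t)\notin\fp$. Localize the left $A$-module $R/I$ at $\fp$, and call the
result $M$. The action of each $\p_i$ extends to $M$ by the quotient rule. The
image $v\in M$ of $1$ has annihilator $(I\cap A)A_\fp$. So $v\ne0$, and every
element of $\fp$ has a power killing $v$. Since $IQ\subset I$, the annihilator
of $v$ also kills $Qv$.

Put $c=n+1$. For each word $w$ of length less than $c$ in the letters $\p_i$
with $i>j$, including the empty word, give the element $w(t)\in\fp$ the weight
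$c-|w|$. Let $I_s\subset A_\fp$ be the ideal generated by the products of these
finitely many elements having total weight at least $s$. Thus $I_s=A_\fp$ for
$s\le0$, and $I_sv=0$ for large $s$. The Leibniz rule gives
$\p_i(I_s)\subset I_{s-c}$ for all $i$, and $\p_i(I_s)\subset I_{s-1}$ for
$i>j$. The $A_\fp$-modules $M_s=\{z\in M\mid I_sz=0\}$ increase with $s$, vanish
for $s\le0$, and satisfy
\begin{equation}\label{levels}
tM_s\subset M_{s-c},\qquad \p_iM_s\subset M_{s+c}\ \text{ for all }i,\qquad
\p_iM_s\subset M_{s+1}\ \text{ for }i>j .
\end{equation}

On $G=\bigoplus_sM_s/M_{s-1}$, the operators $t$ and $\eta=\p_j(t)^{-1}\p_j$
induce maps of degrees $-c$ and $c$. They satisfy $[\eta,t]=1$, and $t$ is
locally nilpotent. Hence $\eta$ is injective on $G$: if $z\ne0$, $\eta z=0$ and
$k$ is least with $t^kz=0$, then $0=\eta t^kz=kt^{k-1}z$, which is impossible.
Say that the elements of $M_s\setminus M_{s-1}$ have \emph{level} $s$. We have
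shown that $\p_j$ raises levels by exactly $c$.

Let $v$ have level $s$. Put $e=j$ if $j\le l$, and $e=n$ if $j=l+1$. The term
$\p_j^e$ of $Q$ sends $v$ to an element of level $s+ce$. By \eqref{levels},
every other term of $Q$ raises the level by at most $\max(c(e-1),n)<ce$. So
$Qv\notin M_s$. But $I_s$ kills $v$ and therefore kills $Qv$. This is a
contradiction.
\end{proof}

\begin{theorem}\label{two}
Let $\G=0$, let $F$ and $D$ be arbitrary, and let $A$ be $D$-simple.

i) Every element of $W$ is a sum of two brackets of elements of $R$. In
particular, if $\dim_{F_1}A=\infty$, every element of $R$, and every element of
the simple Lie algebra $\ol{A[D]}=R/F_1$, is a sum of two brackets.

ii) If $\operatorname{char}F=0$, then for every $x\in A\setminus F_1$ there is
$Q\in R$ such that $R=[x,R]+[Q,R]$.
\end{theorem}

\begin{proof}
ii) Choose $\p\in D$ with $f=\p(x)\ne0$. In characteristic $0$ the nilradical is
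a $D$-ideal, so $A$ is reduced. The elements killed by a power of $f$ therefore
form a proper $D$-ideal, and $f$ is not a zero divisor. By $D$-simplicity there
are $\p_1,\dots,\p_l\in D$ such that no proper ideal containing $f$ is stable
under all of them.

Since $AD(A)=A$, there are $\xi_i\in D$ and $x_i\in A$, $1\le i\le m$, such that
the $\xi_i(x_i)$ generate the unit ideal. So do their $k$-th powers, and
$(\ad x_i)^k(a\xi_i^k)=(-1)^kk!\,a\,\xi_i(x_i)^k$ for $a\in A$. Thus
$1\in\sum_i(\ad x_i)^kR$ for every $k$, and Lemma \ref{parts} gives
\begin{equation}\label{many}
R=[x_1,R]+\dots+[x_m,R].
\end{equation}

Define $Q$ by \eqref{Q} and put $V=[x,R]+[Q,R]$. Let $h=f^N$ be as in Lemma
\ref{extract}. By \eqref{gen},
\[
h[x_i,r]=[hx_i,r]-[h,rx_i]\in V\qquad\text{for all }r\in R.
\]
So $hR\subset V$ by \eqref{many}, and $Rh\subset hR+[h,R]\subset V$. Hence $h$
belongs to the left ideal $I=\{s\in R\mid Rs\subset V\}$. Moreover $IQ\subset I$,
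because $rsQ=Qrs-[Q,rs]$. If $I\ne R$, a prime minimal over $I\cap A$ contains
$f$, and by Lemma \ref{left} it is stable under $\p_1,\dots,\p_l$. This is
impossible. So $1\in I$ and $V=R$.

i) If $\dim_{F_1}A<\infty$, then $R$ is a matrix algebra over $F_1$. It is
generated over its center by two elements, so \eqref{gen} applies. In view of
ii), we may assume that $\dim_{F_1}A=\infty$ and $\operatorname{char}F=p>0$. All
$p$-th powers lie in the field $F_1$, so $A$ is a local ring.

Let $r\in R^{(k-1)}$. Lemma \ref{dual} gives a dual system of size $k$. The
matrix $(\xi_i(x_j))$ is invertible over $A$, so we may arrange that
$\xi_i(x_j)=\delta_{ij}$ exactly. By \eqref{perm} and Lemma \ref{parts},
$r\in\sum_i[x_i,R]$. The derivation $\xi=\sum_{i<k}x_{i+1}\xi_i$ satisfies
$[\xi,x_i]=x_{i+1}$ for $i<k$. So all $x_i$ lie in the algebra generated by
$x_1$ and $\xi$, and $r\in[x_1,R]+[\xi,R]$ by \eqref{gen}.
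\end{proof}

The next example shows that the number two cannot be lowered. It has
characteristic $0$. We do not know whether one bracket always suffices in
characteristic $p$. On the curve used, Dubouloz, Kunyavski\u\i\ and Regeta [DKR]
showed that $\p$ is not a bracket of two vector fields. Operators of arbitrary
order require a different argument.

\begin{example}\label{elliptic}
Let $X$ be a complex elliptic curve with transcendental $j$-invariant, $O$ its
origin, and $A$ the coordinate ring of $X\setminus\{O\}$. Let $D=\{\p\}$, where
$\p$ is a nonzero invariant vector field. As $\p$ vanishes nowhere, $A$ is
$D$-simple, and $F_1=\mathbb C$. We claim that no $\p+c$ with $c\in\mathbb C$ is
a single bracket in $R$. So two brackets are needed both in $R$ and in
$\ol{A[D]}$.

Suppose that $\p+c=[P,Q]$. We may assume that $P$ has order $n\ge1$. Let
$a\in A$ be its leading coefficient, and put $E=\mathbb C(X)(h)$ with $h^n=a$.
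We use two standard facts about the ring $E((\p^{-1}))$ of formal
pseudodifferential operators, due to Schur and Adler (see [D, Chapter 1]). First,
$P=T^n$ for an invertible $T=h\p+\cdots$. Second, the coefficient of $\p^{-1}$
in any commutator lies in $\p(E)$. Since
\[
[P,QT^{-2}]=(\p+c)T^{-2}=h^{-2}\p^{-1}+\cdots,
\]
we get $h^{-2}=\p(z)$ with $z\in E$. The Galois group of $E/\mathbb C(X)$ is
cyclic of order dividing $n$, commutes with $\p$, and acts on $h^{-2}$ by a
character. Projecting $z$ to the eigenspace of that character, we may assume
that $\phi=z^n\in\mathbb C(X)$. Then $\phi\neq0$ and
\[
a^2\,\p(\phi)^n=n^n\phi^{\,n-1}.
\]
Hence $\phi$ is nonconstant. As $a$ is regular away from $O$, the map
$\phi:X\to\mathbb P^1$ is unramified outside the fibers over $0$, $\infty$ and
$\phi(O)$. By Belyi's theorem (see [K]), a smooth projective complex curve with
a nonconstant map to $\mathbb P^1$ having at most three branch values is defined
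over $\ol{\mathbb Q}$. This contradicts the choice of $X$.
\end{example}

The last example shows that Theorem \ref{two} has no analogue for general
colors, with any number in place of two. It adapts the Euler class argument by
which Robert [R], following Villadsen, constructed simple $C^*$-algebras
requiring arbitrarily many commutators.

\begin{example}\label{super}
Let $F=\mathbb C$, $\G=\mathbb Z/2\mathbb Z$ and $\e(i,j)=(-1)^{ij}$. Put
$d_i=i\cdot16^i$. Let $X_i$ be the affine variety of idempotent matrices of rank
one and size $d_i+1$, with coordinate ring $B_i$ and tautological line bundle
$\ell_i$. It is homogeneous under $SL_{d_i+1}$ and homotopy equivalent to
$\mathbb{CP}^{d_i}$. Let $C_i$ be the superalgebra of sections of
\[
\Lambda(\ell_i\oplus\ell_i^{-1})
=\mathcal O\oplus\ell_i\oplus\ell_i^{-1}\oplus\mathcal O\omega_i,
\]
where $\omega_i$ is the canonical generator of the second exterior power. The
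Lie algebra $\mathfrak g_i=\mathfrak{sl}_{d_i+1}$ acts on $C_i$ by even
derivations, which preserve $B_i$ and kill $\omega_i$. Put
\[
A_n=C_1\otimes\dots\otimes C_n,\qquad Z_n=B_1\otimes\dots\otimes B_n,\qquad
R_n=\End_{Z_n}(A_n).
\]
Locally $A_n$ is the exterior algebra of a free $Z_n$-module. So $R_n$ is
generated by $A_n$ and the $Z_n$-linear superderivations of $A_n$.

Fix bases of the $\mathfrak g_i$. Choose $\xi_n\in\bigcup_{i<n}\mathfrak g_i$
for $n\ge2$ so that every basis element occurs infinitely often. Embed $A_{n-1}$
in $A_n$ and $R_{n-1}$ in $R_n$ by
\[
a\mapsto a+\omega_n\xi_n(a),\qquad r\mapsto r+\omega_n[\xi_n,r].
\]
These are the obvious embeddings twisted by the automorphism $1+\omega_n\xi_n$
of $A_n$. So they are compatible with the actions and take superderivations to
superderivations. Let $A=\varinjlim A_n$, and let $D$ consist of the homogeneous
superderivations in the $R_n$. Then $R=\varinjlim R_n$.

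\emph{The algebra $A$ is graded $D$-simple.} If $N$ is a nonzero $D$-ideal, the
$R_n$-submodule $N\cap A_n$ equals $\mathfrak b_nA_n$ for an ideal
$\mathfrak b_n$ of $Z_n$. For $b\in\mathfrak b_{n-1}$ we have
$b+\omega_n\xi_n(b)\in\mathfrak b_nA_n$, so $b$ and $\xi_n(b)$ lie in
$\mathfrak b_n$. Hence $\bigcup\mathfrak b_n$ is a nonzero ideal of
$\bigotimes_iB_i$ stable under all the $\mathfrak g_i$. By homogeneity it
contains $1$.

As $R$ has arbitrarily large families of nonzero orthogonal even idempotents,
$\dim_{F_1}A=\infty$. So $W=R$, and $\ol{A[D]}=R/F_1$ is a simple Lie
superalgebra. For $k\ge1$ let $r_k\in R_k$ be the projection onto the summand
$Z_k\cdot1$ of $A_k$.

\emph{The class of $r_k$ is not a sum of $k$ brackets, even of inhomogeneous
elements.} Otherwise $r_k+c=\sum_{j=1}^k[P_j,Q_j]$ in some $R_n$ with $n>k$,
where $c$ is central, so $c\in Z_n$. The module $A_n$ corresponds to a sum of
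$4^n$ line bundles on $X=X_1\times\dots\times X_n$, each a tensor product of one
summand from every factor. Let $V$ be the sum of the $4^k$ line bundles having
the factor $\ell_i$ at every place $i>k$, and let $V'$ be the sum of the others.
The $P_j$ and $Q_j$ define a section of
$\mathcal H=\operatorname{Hom}(V,V')^{\oplus2k}$.

To each line summand of $\mathcal H$ attach the last place $i>k$ at which its
target has a factor other than $\ell_i$. Put $u_i=c_1(\ell_i)$. The first Chern
class of this summand is $-u_i$ or $-2u_i$, plus a combination of
$u_1,\dots,u_{i-1}$. The number $m_i$ of summands attached to $i$ is at most
$2k\cdot4^{k+i}\le d_i$. In the lexicographic order with $u_n>\dots>u_1$, the
product of all these classes has leading monomial $\prod u_i^{m_i}$. So the
Euler class of $\mathcal H$ is nonzero in
\[
H^*(X,\mathbb Q)=\mathbb Q[u_1,\dots,u_n]/(u_1^{d_1+1},\dots,u_n^{d_n+1}),
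\]
and our section vanishes at a point $z$.

The graded space $V_z$ is then stable under all $P_j$ and $Q_j$, so $r_k+c$ has
supertrace $0$ on it. On the other hand, the image of $r_k$ in $R_n$ is a
polynomial in $\omega_{k+1},\dots,\omega_n$ with coefficients in $R_k\otimes1$
and constant term $r_k\otimes1$. These $\omega_i$ kill $V$. So $r_k$ acts on
$V_z$ as an even projection of rank one, with supertrace $\pm1$. The scalar
$c(z)$ has supertrace $0$, because the even and odd parts of $V_z$ have equal
dimension. This is a contradiction.
\end{example}

\end{document}
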